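\documentclass[prd,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Constraining $\nu$SMEFT coefficients: the case of any number of extra $\text{U}(1)$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $d=6$ coefficients of the $\nu$SMEFT are generated at tree level by an anomaly-free $\text{U}(1)^n$ extension of the Standard Model. The conditions are necessary and sufficient. They hold for every $n$, in any flavour basis, and for arbitrary Higgs charges and kinetic mixing. The factorization relations of a single $Z^\prime$ are lost for $n>1$, but anomaly cancellation still fixes nine of the fifteen four-fermion coefficient tensors of the Standard Model fermions in terms of the other six. With three right-handed neutrinos, at most five $Z^\prime$ bosons can have charges independent of one another and of hypercharge. For two or more bosons, the cubic anomaly restricts the coefficients even if no operator with right-handed neutrinos is measured.
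\end{abstract}

\maketitle

\section{Introduction}

The Standard Model (SM) does not account for neutrino masses, dark matter or the flavour hierarchies. If the particles responsible are too heavy to be produced, their first traces will be contact interactions among the known fields. These are described by the Standard Model effective field theory (SMEFT) \cite{BW,Warsaw}, or by the $\nu$SMEFT when three right-handed neutrinos are kept in the spectrum \cite{dA,LM}.

The effective theory can be used in two directions. One can compute its coefficients in a given model, for which the tree-level dictionary is known \cite{dict}. One can also ask whether a given set of coefficients comes from any model in a chosen class. The second question requires eliminating the model parameters, so that only relations among coefficients remain.

Colangelo, De Fazio, Loparco and Losacco addressed this question for one anomaly-free $\text{U}(1)^\prime$ \cite{CDLL}. They neglected gauge boson mixing and worked in the basis where the charges are diagonal. They showed that the four-fermion coefficients factorize into Higgs-fermion ones, and wrote the six anomaly cancellation equations (ACE) in terms of the latter. This general form of their constraints needs a nonzero Higgs charge. The flavour-universal case had been discussed in \cite{Bonnefoy}. Constraints of this kind test a class of completions; they are not consistency conditions of the SMEFT itself \cite{Bonnefoy,Feruglio}.

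For one $Z^\prime$ and three right-handed neutrinos, the ACE were scanned in \cite{atlas} and solved in \cite{AGT}. Less is known for several $\text{U}(1)$ factors. Their charges span a linear space on which the anomalies vanish, a formulation applied to some rank-two theories in \cite{GN}. Families of $\text{U}(1)^n$ extensions of the SM were constructed in \cite{Costa}. Those with a semisimple completion were classified in \cite{flat}: they fill finitely many spaces of dimension at most six, hypercharge included. These works do not translate the ACE into conditions on Wilson coefficients.

Here we carry out the elimination for any number of bosons, which need not be known in advance. We find the exact set of allowed coefficients, with the constraints of \cite{CDLL} as its rank-one case. We also prove that the bound of six dimensions holds for all anomaly-free abelian extensions with three right-handed neutrinos, and that it is reached by infinitely many models with no semisimple completion.

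Sections~\ref{setup} and \ref{ops} define the models and list the operators. Section~\ref{rel} gives the relations that follow from the gauge structure alone. The anomaly constraints are derived in Sec.~\ref{anom} and applied to particular charge assignments in Sec.~\ref{appl}. We conclude in Sec.~\ref{concl}.

\section{Notations and couplings of the $Z^\prime$ bosons}\label{setup}

The label $\psi$ runs over $q,u,d,\ell,e,\nu$, where $q,\ell$ are the left-handed doublets and the others are right-handed. We call the first five species \emph{charged}. In this order the hypercharges $y_\psi$, the multiplicities $m_\psi$ (negative for right-handed fields) and their products are
\be
y=\left(\tfrac16,\tfrac23,-\tfrac13,-\tfrac12,-1,0\right),\qquad
m=(6,-3,-3,2,-1,-1),\qquad
w_\psi=m_\psi y_\psi=(1,-2,1,-1,1,0). \label{w}
\ee

Consider $n$ abelian gauge fields with a positive definite mass matrix and arbitrary kinetic mixing. A shift of the hypercharge field removes its mixing with the new fields and adds a multiple of the hypercharge current to each new current (see \cite{Dawson,malaphoric} for $n=1$). After diagonalizing the kinetic and mass terms, the mass and interaction terms are $\sum_a(\frac12M_a^2Z^\prime_{a\mu}Z_a^{\prime\mu}+M_aZ^\prime_{a\mu}J_a^\mu)$, with
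\be
J_a^\mu=\sum_\psi (T_a^\psi)_{ij}\,\bar\psi^i\gamma^\mu\psi^j+h_a\,\varphi^\dagger i\overset{\leftrightarrow}{D}{}^\mu\varphi . \label{J}
\ee
The gauge couplings and a factor $1/M_a$ are absorbed in the Hermitian $3\times3$ matrices $T_a^\psi$ and in the real numbers $h_a$. The term $Z^\prime Z^\prime\varphi^\dagger\varphi$ contributes only at $d=8$. Since the group is abelian, $[T_a^\psi,T_b^\psi]=0$. We do not assume that the matrices are diagonal. Repeated generation indices are summed unless stated otherwise.

As in \cite{CDLL}, the charges are real numbers, the symmetry breaking sector is unspecified, and the Yukawa terms are not required to respect the new symmetry.\footnote{Quantization of the charges, or conditions on the Yukawa terms, can only reduce the allowed set. All necessary conditions and upper bounds below therefore survive them.} The coefficients are those generated by tree-level $Z^\prime$ exchange at the matching scale. The only fermions added to the SM are SM singlets. Their number is three, except where we explicitly leave it free.

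\section{$\nu$SMEFT operators generated in the $\text{U}(1)^n$ extension}\label{ops}

Integrating out the bosons gives ${\cal L}^{(6)}=-\frac12\sum_aJ_a^\mu J_{a\mu}$. The operators are those found for one boson \cite{dict,CDLL}:
\be
[{\cal O}_{\psi\chi}]_{ijkl}=(\bar\psi^i\gamma_\mu\psi^j)(\bar\chi^k\gamma^\mu\chi^l),\qquad
[{\cal O}_{\varphi\psi}]_{ij}=(\varphi^\dagger i\overset{\leftrightarrow}{D}_\mu\varphi)(\bar\psi^i\gamma^\mu\psi^j),
\ee
together with ${\cal O}_{\varphi\Box}$ and ${\cal O}_{\varphi D}$. We omit the superscript $(1)$ of the Warsaw basis. There are fifteen four-fermion tensors for the charged species and six more involving $\nu$. Define
\be
G^{\psi\chi}_{ijkl}=\sum_a(T_a^\psi)_{ij}(T_a^\chi)_{kl},\qquad
G^{\varphi\psi}_{ij}=\sum_ah_a(T_a^\psi)_{ij},\qquad
G^{\varphi\varphi}=\sum_ah_a^2 . \label{G}
\ee
The matching conditions are
\begin{align}
&C_{\psi\chi}=-G^{\psi\chi}\quad(\psi\ne\chi),\qquad
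C_{\psi\psi}=-\tfrac12G^{\psi\psi}\quad(\psi=q,u,d,\ell),\qquad
C_{\varphi\psi}=-G^{\varphi\psi},\qquad C_{\varphi D}=-2G^{\varphi\varphi},\label{match}\\
&[C_{\psi\psi}]_{ijkl}=-\tfrac14\big(G^{\psi\psi}_{ijkl}+G^{\psi\psi}_{ilkj}\big)\quad(\psi=e,\nu).\label{fierz}
\end{align}
Equation~\eqref{fierz} takes into account the Fierz symmetry of ${\cal O}_{ee}$ and ${\cal O}_{\nu\nu}$. In addition,
\be
C_{\varphi D}=4\,C_{\varphi\Box},\qquad\text{and all other $d=6$ coefficients vanish.}\label{zero}
\ee

\section{Relations among the Wilson coefficients}\label{rel}

We regard $T_a=(T_a^q,\dots,T_a^\nu,h_a)$ as a vector in a real Euclidean space, with scalar product $\langle T_a,T_b\rangle=\sum_\psi\tr T_a^\psi T_b^\psi+h_ah_b$. The tensors \eqref{G} are then the blocks of one symmetric operator,
\be
G=\sum_a|T_a\rangle\langle T_a|\ \succeq\ 0,\qquad (G^{\psi\chi}X)_{ij}=G^{\psi\chi}_{ijkl}X_{lk}. \label{pos}
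\ee
Positivity of this kind is familiar from the convex description of effective theories \cite{ZZ}. The range of $G$ is the span of the $T_a$. Conversely, the spectral decomposition writes any positive semidefinite $G$ in the form \eqref{pos}, with $\mathrm{rank}\,G$ terms. The factorization relations of \cite{CDLL} express the condition $\mathrm{rank}\,G\le1$, so a second boson in general violates them.

Commutativity is a single quadratic condition. For Hermitian matrices, $\|[A,B]\|^2=2\,\tr A^2B^2-2\,\tr ABAB$. Hence
\be
\Sigma_{\rm com}\equiv\sum_\psi\Big(G^{\psi\psi}_{ijjk}G^{\psi\psi}_{klli}-G^{\psi\psi}_{ijkl}G^{\psi\psi}_{jkli}\Big)
=\frac12\sum_{\psi,a,b}\big\|[T_a^\psi,T_b^\psi]\big\|^2 . \label{com}
\ee
It vanishes exactly when there is a flavour basis in which all the $T_a^\psi$ are diagonal.

By \eqref{match}, the coefficients give all blocks of $G$ except $G^{ee}$ and $G^{\nu\nu}$. Each of these has 45 real components, while the symmetrized tensor \eqref{fierz} has only 36. We shall see that anomaly cancellation supplies the missing information.

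\section{Constraints from gauge anomaly cancellation}\label{anom}

\subsection{The ACE as sum rules}

Let $X$ be the fermion part of a real linear combination of the $T_a$, and set $t_\psi=\tr X^\psi$. The ACE are
\begin{align}
&A_{33z}=2t_q-t_u-t_d=0,\qquad A_{22z}=3t_q+t_\ell=0,\qquad A_{11z}=\sum_\psi m_\psi y_\psi^2t_\psi=0,\label{lin}\\
&A_{GGz}=\sum_\psi m_\psi t_\psi=0,\qquad A_{1zz}=\sum_\psi w_\psi\tr(X^\psi)^2=0,\qquad A_{zzz}=\sum_\psi m_\psi\tr(X^\psi)^3=0 .\label{nonlin}
\end{align}
They must hold for every $X$. By polarization, this includes all mixed anomalies among different bosons. The hypercharge $Y$ satisfies the ACE, and
\be
A_{1zz}(X+\epsilon Y)=A_{1zz}(X)+2\epsilon A_{11z}(X),\qquad
A_{zzz}(X+\epsilon Y)=A_{zzz}(X)+3\epsilon A_{1zz}(X)+3\epsilon^2A_{11z}(X). \label{shift}
\ee
Thus the ACE hold on the whole space $V$ spanned by $Y$ and the fermion parts of the $T_a$. In particular, kinetic mixing does not affect them.

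Following \cite{atlas}, we separate the traces from the traceless parts $\hat X^\psi$. The solution of \eqref{lin} is
\be
t_q=-\tfrac13t_\ell,\qquad t_d=-t_u-\tfrac23t_\ell,\qquad t_e=-t_u+\tfrac23t_\ell . \label{traces}
\ee
It gives $\sum_\psi w_\psi t_\psi^2=0$ identically, so $A_{1zz}=0$ becomes
\be
\tr(\hat X^q)^2+\tr(\hat X^d)^2+\tr(\hat X^e)^2=2\,\tr(\hat X^u)^2+\tr(\hat X^\ell)^2 . \label{iso}
\ee

The anomalies carry the labels $a,b,c$ of the bosons, which the effective theory does not resolve. We remove these labels by squaring and summing. Write the four linear anomalies as $\sum_\psi\alpha^\psi_st_\psi$, with $s=1,2,3$ for \eqref{lin} and $s=4$ for $A_{GGz}$. Then \eqref{G} gives
\begin{align}
\Sigma_1&\equiv\sum_s\sum_{\psi,\chi}\alpha_s^\psi\alpha_s^\chi\,G^{\psi\chi}_{iikk}
=\sum_{s,a}\Big(\sum_\psi\alpha_s^\psi\,\tr T_a^\psi\Big)^2,\label{S1}\\
\Sigma_2&\equiv\sum_{\psi,\chi}w_\psi w_\chi\,G^{\psi\chi}_{ijkl}G^{\psi\chi}_{jilk}
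=\sum_{a,b}\Big(\sum_\psi w_\psi\,\tr T_a^\psi T_b^\psi\Big)^2,\label{S2}\\
\Sigma_3&\equiv\sum_{\psi,\chi}m_\psi m_\chi\,G^{\psi\chi}_{ijpr}G^{\psi\chi}_{jkrt}G^{\psi\chi}_{kitp}
=\sum_{a,b,c}\Big(\sum_\psi m_\psi\,\tr T_a^\psi T_b^\psi T_c^\psi\Big)^2 .\label{S3}
\end{align}
For commuting matrices, each bracket is a real anomaly coefficient. Therefore, if $G\succeq0$ and $\Sigma_{\rm com}=0$, all the ACE together are equivalent to $\Sigma_1=\Sigma_2=\Sigma_3=0$. These quantities are invariant under $\text{U}(3)^6$ flavour rotations and do not involve the Higgs charges.

\subsection{Nine coefficients from six}\label{ninesix}

The signs of $w_\psi$ divide the charged species into two groups. Let $P$ be the matrix with columns $P_a=(T_a^q,T_a^d,T_a^e)$, and $R$ the matrix with columns $R_a=(\sqrt2\,T_a^u,T_a^\ell)$. The quadratic ACE say that
\be
P^TP=R^TR . \label{PR}
\ee
The products $B=PR^T$, $A=PP^T$ and $D=RR^T$ are matrices of Wilson coefficients, except for one block:
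\be
B=-\begin{pmatrix}\sqrt2\,C_{qu}&C_{\ell q}^T\\ \sqrt2\,C_{ud}^T&C_{\ell d}^T\\ \sqrt2\,C_{eu}&C_{\ell e}^T\end{pmatrix},\qquad
A=-\begin{pmatrix}2C_{qq}&C_{qd}&C_{qe}\\ C_{qd}^T&2C_{dd}&C_{ed}^T\\ C_{qe}^T&C_{ed}&-G^{ee}\end{pmatrix},\qquad
D=-\begin{pmatrix}4C_{uu}&\sqrt2\,C_{\ell u}^T\\ \sqrt2\,C_{\ell u}&2C_{\ell\ell}\end{pmatrix}. \label{ABD}
\ee
Each entry is a $9\times9$ block acting as in \eqref{pos}. Using \eqref{PR}, we have $A^2=P(R^TR)P^T=BB^T$ and $D^2=R(P^TP)R^T=B^TB$. Since $A$ and $D$ are positive semidefinite,
\be
A=(BB^T)^{1/2},\qquad D=(B^TB)^{1/2}. \label{polar}
\ee
Conversely, suppose that \eqref{polar} holds, and let $B=\sum_a\sigma_a|p_a\rangle\langle r_a|$ be a singular value decomposition. The vectors $P_a=\sqrt{\sigma_a}\,p_a$ and $R_a=\sqrt{\sigma_a}\,r_a$ reproduce $A,B,D$ and satisfy \eqref{PR}. So the charged block of $G$ is positive semidefinite and has $\Sigma_2=0$.

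\medskip\noindent
{\bf Result 1.} \emph{For the charged block of $G$, positivity and the quadratic ACE together are equivalent to \eqref{polar}. Hence, for any number of bosons and of singlet fermions, the six tensors $C_{\ell q},C_{\ell d},C_{\ell e},C_{qu},C_{ud},C_{eu}$ determine the nine tensors $C_{qq},C_{dd},C_{ee},C_{qd},C_{qe},C_{ed},C_{uu},C_{\ell\ell},C_{\ell u}$. They also determine the full block $G^{ee}$.}

\medskip
One consequence is linear in the coefficients. Define $N_\psi=\sum_a\tr(\hat T_a^\psi)^2=G^{\psi\psi}_{ikki}-\frac13G^{\psi\psi}_{iikk}$, which measures the departure of the species $\psi$ from flavour universality. For $\psi=q,u,d,\ell$,
\be
N_\psi=-2[C_{\psi\psi}]_{ikki}+\tfrac23[C_{\psi\psi}]_{iikk}. \label{Npsi}
\ee
For $\psi=e$, Eq.~\eqref{fierz} gives $N_e=-4[C_{ee}]_{iikk}-\frac43G^{ee}_{iikk}$, and \eqref{traces} gives $G^{ee}_{iikk}=\frac23G^{\ell e}_{iikk}-G^{eu}_{iikk}$. Thus
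\be
N_e=-4[C_{ee}]_{iikk}+\tfrac89[C_{\ell e}]_{iikk}-\tfrac43[C_{eu}]_{iikk}. \label{Ne}
\ee
Summing \eqref{iso} over the bosons, we obtain
\be
N_q+N_d+N_e=2N_u+N_\ell . \label{N}
\ee
In any basis, $N_\psi\ge2\sum_{i<j}\sum_a|(T_a^\psi)_{ij}|^2\ge4\sum_{i<j}|[C_{\psi\psi}]_{ijij}|$. The $\Delta F=2$ coefficients therefore obey
\be
4\sum_{i<j}\Big(\big|[C_{qq}]_{ijij}\big|+\big|[C_{dd}]_{ijij}\big|+\big|[C_{ee}]_{ijij}\big|\Big)\le2N_u+N_\ell . \label{DF2}
\ee
The constant is optimal. Take one boson with $(T^q)_{12}=(T^q)_{21}=1$, $T^\ell=\diag(1,-1,0)$ and no other couplings. It is anomaly free, and both sides equal 2.

\subsection{The number of $Z^\prime$ bosons}\label{number}

We work in the diagonal basis. Let $\pi:V\to\mathbb R^6$ send a generator to its three $u$ and three $\ell$ charges. If $\pi(X)=0$, then $A_{1zz}=0$ forces $X^q=X^d=X^e=0$. The kernel of $\pi$ thus acts only on singlets. For any singlet sector, the projection $V_c$ of $V$ on the charged species has dimension at most six.

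With three singlets we can say more. Denote their charges by $\nu_k$, and define
\be
S=\sum_{\psi\ne\nu}m_\psi\,\tr X^\psi,\qquad K=\sum_{\psi\ne\nu}m_\psi\,\tr(X^\psi)^3 . \label{SK}
\ee
The gravitational and cubic ACE read
\be
\nu_1+\nu_2+\nu_3=S,\qquad \nu_1^3+\nu_2^3+\nu_3^3=K . \label{nu}
\ee
On the kernel of $\pi$ we have $S=K=0$, hence $\nu_1\nu_2\nu_3=0$. The solutions form three lines, so
\be
\dim\ker\pi\le1 . \label{ker}
\ee
Suppose that the kernel is nontrivial. After relabelling, it is generated by $\kappa_0$ with $\kappa_0^\nu=\diag(1,-1,0)$. For any $X\in V$, the term of order $\epsilon^2$ in $A_{zzz}(X+\epsilon\kappa_0)$ gives $\nu_1+\nu_2=0$. Then \eqref{nu} implies
\be
K=S^3\quad\text{on }V\qquad\text{if }\ker\pi\ne0 . \label{KS}
\ee
If $\pi$ were also surjective, some $X\in V$ would have the same $u$ and $\ell$ charges as $B-L$. By \eqref{traces} and \eqref{iso}, it would coincide with $B-L$ on all charged species. This gives $S=K=-3$, contradicting \eqref{KS}. So either $\pi$ is injective, or its kernel has dimension one and its image has dimension at most five.

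\medskip\noindent
{\bf Result 2.} \emph{With three right-handed neutrinos, $\dim V\le6$. At most five $Z^\prime$ bosons have fermion charges independent of one another and of hypercharge. The fermion block of $G$ has rank at most six, and $G$ has rank at most seven.}

\medskip
The bound is attained by the known model in which $Y$ and $B-L$ are gauged separately for each generation \cite{Costa,flat}. It is also attained by a continuous family, which extends the two-generation construction of \cite{Costa}. Fix $\Omega\in\text{SO}(3)$ and set
\be
X^\psi=\diag\big(a\,y_\psi+\delta_\psi,\ a\,y_\psi-\delta_\psi,\ c\,y_\psi+b\,(B-L)_\psi\big),\qquad
(\delta_q,\delta_d,\delta_e)^T=\Omega\,(\delta_u,\delta_u,\delta_\ell)^T . \label{family}
\ee
There are six free parameters, $a,b,c,\delta_u,\delta_\ell,\delta_\nu$. The third generation is anomaly free by itself. The first two satisfy the linear ACE. They contribute $2\sum_\psi w_\psi\delta_\psi^2$ to $A_{1zz}$ and $6a\sum_\psi w_\psi\delta_\psi^2$ to $A_{zzz}$, and both vanish because $\Omega$ is orthogonal.

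Different $\Omega$ give different spaces $V$, and every rational $\Omega$ gives a space with a basis of integer charges. The spaces admitting a semisimple completion without further fermions are contained in finitely many spaces of dimension at most six \cite{flat}. Consequently, all but finitely many of the models \eqref{family} have no such completion.

\subsection{Complete conditions in the $\nu$SMEFT}\label{complete}

It remains to recover $G^{\nu\nu}$. Let $G^{cc}$ be the charged block of $G$ and $(G^{cc})^+$ its pseudoinverse. Define
\be
G_0=G^{\nu c}\,(G^{cc})^+\,G^{c\nu}.
\ee
By Result 1, $G_0$ is a known function of the coefficients. An orthogonal rotation of the $T_a$ leaves $G$ unchanged. We use it to make the charged parts of $T_1,\dots,T_r$ linearly independent and those of the other $T_a$ zero. Then $G_0=\sum_{a\le r}|T_a^\nu\rangle\langle T_a^\nu|$. By \eqref{ker}, the matrices $T_a^\nu$ with $a>r$ are all proportional. Hence, for some Hermitian matrix $\kappa$, possibly zero,
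\be
G^{\nu\nu}=G_0+|\kappa\rangle\langle\kappa| . \label{Gnn}
\ee
Contracting with $v_i^*v_jv_k^*v_l$, for $v\in\mathbb C^3$, retains exactly the Fierz-symmetric part of a tensor. Equation~\eqref{fierz} for $\nu$ is therefore equivalent to
\be
-\big(2\,C_{\nu\nu}+G_0\big)_{ijkl}\,v_i^*v_jv_k^*v_l=(v^\dagger\kappa v)^2\qquad\text{for all }v . \label{square}
\ee
A polynomial has at most one square root up to sign. So \eqref{square} fixes $|\kappa\rangle\langle\kappa|$, and the whole operator $G$ is determined by the coefficients.

\medskip\noindent
{\bf Result 3.} \emph{A set of $d=6$ $\nu$SMEFT coefficients is generated by an anomaly-free $\text{U}(1)^n$ extension with three right-handed neutrinos, for some $n$, if and only if the following conditions hold.}
\begin{itemize}
\item[(i)] \emph{Equation~\eqref{zero} is satisfied.}
\item[(ii)] \emph{Equations~\eqref{polar} are satisfied. Their $ee$ block defines $G^{ee}$, which must reproduce $C_{ee}$ through \eqref{fierz}.}
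\item[(iii)] \emph{Equation~\eqref{square} has a Hermitian solution $\kappa$. It defines $G^{\nu\nu}$ through \eqref{Gnn}.}
\item[(iv)] \emph{The resulting operator $G$ is positive semidefinite, and $\Sigma_{\rm com}=\Sigma_1=\Sigma_3=0$.}
\end{itemize}
\emph{The smallest possible $n$ is $\mathrm{rank}\,G$.}

\medskip
Necessity has been shown above. For sufficiency, decompose $G$ as in \eqref{pos} with $\mathrm{rank}\,G$ terms. The matrices $T_a^\psi$ commute by \eqref{com}. Condition (ii) gives $\Sigma_2=0$, so all the ACE hold by \eqref{S1}--\eqref{S3}. Now gauge one $\text{U}(1)$ for each $a$, with any mass $M_a$ and couplings $M_aT_a$. By (i)--(iii), this model reproduces every coefficient. No model can have fewer bosons, since $G$ is fixed by the coefficients.

The vector $C_{\varphi\psi}=-\sum_ah_aT_a^\psi$ belongs to $V$. The anomaly equations of \cite{CDLL} for the Higgs-fermion coefficients thus remain true for all $n$. However, they test only one direction of $V$, and none if all $h_a$ vanish.

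\subsection{Conditions when the singlets are not observed}\label{hidden}

We now suppose that only operators without singlet fermions are known. Let $G'$ be the restriction of $G$ to the charged species and the Higgs field. Let $\Sigma'_1$ and $\Sigma'_{\rm com}$ be the sums \eqref{S1} and \eqref{com}, restricted to $s=1,2,3$ and to the charged species.

First leave the number of singlets free. The gravitational and cubic anomalies can then always be cancelled, as is known for one boson \cite{BDS}. In general we need linear forms $\nu_k$ on the span of the $T_a$ with $\sum_k\nu_k=S$ and $\sum_k\nu_k^3=K$. Every real cubic form is a sum of cubes of linear forms, because
\[
24xyz=(x+y+z)^3-(x+y-z)^3-(x-y+z)^3+(x-y-z)^3 .
\]
This solves the cubic equation. Four further singlets with charges $(3,4,5,-6)\lambda$ change $\sum_k\nu_k$ by an arbitrary linear form $6\lambda$ and leave $\sum_k\nu_k^3$ unchanged. The argument of Sec.~\ref{complete} then gives the following statement.

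\medskip\noindent
{\bf Result 4.} \emph{A set of $d=6$ SMEFT coefficients is generated by an anomaly-free $\text{U}(1)^n$ extension with some number of singlets if and only if it satisfies {\rm(i)}, {\rm(ii)}, $G'\succeq0$ and $\Sigma'_{\rm com}=\Sigma'_1=0$.}

\medskip
This set has an explicit parametrization in the diagonal basis. Equation~\eqref{iso} says that the linear map $(\sqrt2\hat X^u,\hat X^\ell)\mapsto(\hat X^q,\hat X^d,\hat X^e)$ is well defined and preserves norms. It extends to an isometry $\mathbb R^4\to\mathbb R^6$, which has 14 parameters. The traces follow from \eqref{traces}. Any isometry is allowed, and so is any positive semidefinite $7\times7$ Gram matrix for the couplings to $u_i,\ell_i,\varphi$, which has 28 parameters. When this Gram matrix is invertible, $G'$ determines the isometry. Hence, of the 136 flavour-diagonal coefficients, exactly $28+14=42$ are independent when the number of bosons is unrestricted.

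Next require exactly three singlets. Consider the cubic form
\be
\Phi=\tfrac13\,(S^3-K)
\ee
on $V_c=\mathrm{range}\,G^{cc}+\mathbb RY$. Both the space and the form are computed from SMEFT coefficients alone. We use the classical identity
\[
(\nu_1+\nu_2+\nu_3)^3-\nu_1^3-\nu_2^3-\nu_3^3=3(\nu_2+\nu_3)(\nu_1+\nu_3)(\nu_1+\nu_2).
\]
With $f_k=S-\nu_k$, it shows that \eqref{nu} is equivalent to
\be
\Phi=f_1f_2f_3,\qquad f_1+f_2+f_3=2S . \label{fact}
\ee
Suppose that a completion exists. If $\ker\pi=0$, the $\nu_k$ are linear forms on $V_c$, and so are the $f_k$. If $\ker\pi\ne0$, then $\Phi=0$ by \eqref{KS}, and $(f_1,f_2,f_3)=(0,S,S)$ solves \eqref{fact}. Conversely, any solution of \eqref{fact} gives anomaly-free singlet charges $\nu_k=S-f_k$.

\medskip\noindent
{\bf Result 5.} \emph{SMEFT coefficients satisfying the conditions of Result 4 admit a completion with three right-handed neutrinos if and only if \eqref{fact} has a solution in real linear forms on $V_c$.}

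\medskip
By \eqref{shift}, $S$ and $\Phi$ are unchanged under shifts by $Y$. They are thus forms in $p=\dim V_c-1$ variables, and the content of the criterion depends on $p$.
\begin{itemize}
\item For $p=1$ there is no constraint. Write $S=sx$ and $\Phi=\phi x^3$, and take $f_1=f_2=tx$. Then \eqref{fact} becomes $2t^2(s-t)=\phi$, which has a real root.
\item For $p=2$, write $\Phi=\phi_0x^3+\phi_1x^2y+\phi_2xy^2+\phi_3y^3$. Three real factors require
\be
\Delta=\phi_1^2\phi_2^2-4\phi_0\phi_2^3-4\phi_1^3\phi_3-27\phi_0^2\phi_3^2+18\phi_0\phi_1\phi_2\phi_3\ \ge\ 0 . \label{disc}
\ee
The strict inequality is sufficient. If $\Delta>0$, then $\Phi=g_1g_2g_3$ with pairwise independent real factors, and $f_k=c_kg_k$. The solutions of $\sum_kc_kg_k=2S$ form a line whose direction has three nonzero components. On this line, $c_1c_2c_3=1$ is an equation of degree three. So there are between one and three completions. The SMEFT coefficients then fix the $\nu_R$ couplings up to this ambiguity and a flavour rotation.
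\item For $p\ge3$, a general cubic form does not factorize, and \eqref{fact} imposes equalities. If a solution has linearly independent $f_k$, the second equation fixes their normalizations and the $\nu_R$ charges are unique up to permutation.
\end{itemize}

The inequality \eqref{disc} is an independent constraint. Let $H=\diag(1,1,-2)$, and consider two bosons whose only couplings to charged fermions are
\be
T_1^\ell=T_1^e=H,\qquad T_2^q=-T_2^u=T_2^d=H . \label{example}
\ee
The first alone is anomaly free with $\nu_R$ charges $(1,1,-2)$, and the second with $(1,3,-4)$. Together they are anomaly free with six singlets. On $xT_1+yT_2$, however, $S=0$ and $\Phi=2x^3+12y^3$, so that $\Delta<0$. Their SMEFT coefficients cannot arise from any $\text{U}(1)^n$ extension with three right-handed neutrinos.

\section{Applications to specific charge assignments}\label{appl}

We revisit the main scenarios of \cite{CDLL} with three right-handed neutrinos and any number of bosons. The restrictions refer to the couplings \eqref{J}, and $r$ denotes the rank of the fermion block of $G$.

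\subsection{Universal couplings, or couplings to the third generation only}

In both cases there is one charge $z_\psi$ per species, and the linear ACE give \cite{CDLL}
\[
z_q=\tfrac14(z_d-z_e),\qquad z_u=-\tfrac12(z_d+z_e),\qquad z_\ell=-3z_q,\qquad z_\nu=\tfrac12(z_e-3z_d).
\]
The other ACE hold identically, so $r\le2$. Set $\bar C_\psi=[C_{\psi\psi}]_{3333}=-\frac12\sum_az_{\psi a}^2$. Eliminating $\sum_az_{da}z_{ea}$, we find
\be
\bar C_\ell=9\bar C_q,\qquad 8\bar C_q+2\bar C_u=\bar C_d+\bar C_e,\qquad 2\bar C_\nu=24\bar C_q+3\bar C_d-\bar C_e .
\ee
The Cauchy--Schwarz inequality gives
\be
\Big(\sqrt{-\bar C_d}-\sqrt{-\bar C_e}\Big)^2\le-16\,\bar C_q\le\Big(\sqrt{-\bar C_d}+\sqrt{-\bar C_e}\Big)^2 .
\ee
The endpoints are the same-sign and opposite-sign branches of \cite{CDLL}. Every intermediate value is allowed and signals at least two bosons.

\subsection{Couplings to one chirality}

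If only left-handed fermions couple, then $X^q$ and $X^\ell$ are traceless and have equal norms, so $r\le2$. For a traceless $3\times3$ matrix with $\tr X^2=1$, the maximum of $|\tr X^3|$ is $1/\sqrt6$. If $r=2$, we could choose $X^q$ at this maximum, and then $6\,\tr(X^q)^3+2\,\tr(X^\ell)^3$ could not vanish. Therefore $r\le1$. The left-handed correlations of \cite{CDLL} hold for any number of bosons.

If only right-handed fermions couple, the image of $\pi$ on the span of the couplings has dimension at most three. Rank four would require both a nontrivial kernel and a generator with $X^u=\diag(1,1,1)$. By \eqref{traces} and \eqref{iso}, this generator has $X^d=X^e=-X^u$ and $S=K=3$, contradicting \eqref{KS}. Thus $r\le3$. Equality is reached by gauging $T_{3R}$ for each generation.

\subsection{Leptophobic and hadrophobic bosons}

In the leptophobic case, $X^u$ is traceless by \eqref{traces}, so $r\le2$. The differences of generation baryon numbers reach this bound. The sum rule \eqref{N} becomes $N_q+N_d=2N_u$.

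In the hadrophobic case, $X^\ell$ and $X^e$ are traceless with equal norms, and $S=0$. Rank three would require a nontrivial kernel. By \eqref{KS}, we would then have $2\,\tr(X^\ell)^3=\tr(X^e)^3$ for every traceless diagonal $X^\ell$. This fails at the maximum of $\tr(X^\ell)^3$. Hence $r\le2$, with equality for the differences $L_i-L_j$. Result 1 reduces to
\be
C_{\ell\ell}=-\tfrac12\big(C_{\ell e}C_{\ell e}^T\big)^{1/2},\qquad G^{ee}=\big(C_{\ell e}^TC_{\ell e}\big)^{1/2},
\ee
so $C_{\ell e}$ determines both $C_{\ell\ell}$ and $C_{ee}$.

\section{Conclusions}\label{concl}

We have characterized the $d=6$ coefficients generated by anomaly-free abelian extensions of the SM, without assuming the number of bosons, the flavour basis or the Higgs charges. Anomaly cancellation determines nine four-fermion tensors from the other six. It gives the linear sum rule \eqref{N} and the optimal bound \eqref{DF2} on $\Delta F=2$ coefficients. The derivation of these three relations does not use commutativity, so they also apply to the SM-singlet bosons of a non-abelian horizontal group. With three right-handed neutrinos, at most five independent $Z^\prime$ bosons can exist, and the SMEFT coefficients must satisfy the factorization condition \eqref{fact}.

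The relations hold at tree level at the matching scale, and measured coefficients must be evolved to that scale before they are compared. We have not classified the five-boson models, nor decided which allowed points have quantized charges. Within the stated assumptions, a violation of Result 3 excludes every anomaly-free $\text{U}(1)^n$ extension with three right-handed neutrinos. If its conditions hold, the spectral decomposition of $G$ provides such an extension with the fewest bosons.

\end{document}
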